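\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,times}

\title{Bounded triangular groups and fixed vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\triple}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\1}{\mathbf 1}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\epsilon}
\newcommand{\ku}{\mathcal}
\newcommand{\inv}{^{-1}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\sot}{\mathtt{sot}}
\newcommand{\wot}{\mathtt{wot}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Ferenczi and Rosendal describing the bounded triangular groups on Hilbert space that extend the standard non-unitarisable representation of $\Aut(T)$, where $T$ is the $\aleph_0$-regular tree. We also reprove the theorem on reflexive spaces which underlies it. Locally uniformly rotund renormings and continuous selection theorems are replaced by an elementary fixed point argument in the closed convex hull of the group.
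\end{abstract}

\maketitle

\section{Introduction}

A group $G\leqslant \GL(X)$ of automorphisms of a Banach space is \emph{bounded} if $\sup_{R\in G}\norm R<\infty$. On a Hilbert space, an amenable bounded group preserves an equivalent inner product, by M. Day \cite{day} and J. Dixmier \cite{dixmier}, but a general bounded group need not \cite{mautner}. The standard examples are triangular. Given a unitary representation $\lambda$ of a group $\Gamma$ on $\ku H$, a map $d\colon\Gamma\to\ku B(\ku H)$ is called a \emph{bounded derivation} when
$$
\lambda_d(g)=\begin{pmatrix}\lambda(g)&d(g)\\0&\lambda(g)\end{pmatrix}
$$
is a bounded representation on $\ku H\oplus\ku H$. It is \emph{inner} if $d(g)=\lambda(g)A-A\lambda(g)$ for some $A\in\ku B(\ku H)$, and the non-inner derivations are those for which $\lambda_d$ cannot be unitarised (see \cite{pisier}).

Motivated by the search for non-euclidean maximal norms on Hilbert space, V. Ferenczi and C. Rosendal \cite{FR} described the bounded triangular groups containing such a representation. Our purpose is to give a simpler proof of their description. Its general part is the following statement, in which $\dot R$ is the operator induced by $R$ on $X/Y$ and $\sot$ is the strong operator topology.

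\begin{thm}[Ferenczi--Rosendal]\label{general}
Let $G$ be a bounded group of automorphisms of a separable reflexive space $X$, and let $Y$ be a closed $G$-invariant subspace which has no closed $G$-invariant complement.
\begin{itemize}
\item[(a)] If no closed $G$-invariant subspace lies strictly between $\{0\}$ and $Y$, then $R\mapsto\dot R$ is an $\sot$-isomorphism of $G$ onto its image in $\GL(X/Y)$.
\item[(b)] If no closed $G$-invariant subspace lies strictly between $Y$ and $X$, then $R\mapsto R|_Y$ is an $\sot$-isomorphism of $G$ onto its image in $\GL(Y)$.
\end{itemize}
\end{thm}

If $X=Y\oplus Z$ and $R=\left(\begin{smallmatrix}u&w\\0&v\end{smallmatrix}\right)$, then $R|_Y=u$, and the isomorphism $Z\cong X/Y$ identifies $\dot R$ with $v$. So, under both hypotheses, each diagonal entry determines $R$ continuously.

To state the structure theorem, let $T$ be the $\aleph_0$-regular tree, and let $\Aut(T)$ act on $\C^T$ by $\lambda(g)x=x\circ g\inv$. Choose a root $e$ and, for $s\neq e$, let $\hat s$ be the neighbour of $s$ in the direction of $e$. Define a contraction $L$ of $\ell_1(T)$ by $L\1_e=0$ and $L\1_s=\1_{\hat s}$, and let $L^*$ be its adjoint on $\ell_\infty(T)$. On $\ell_1(T)$, the sum $L+L^*$ is the adjacency operator, which commutes with $\lambda$. Therefore
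\begin{equation}\label{d}
d(g):=L^*\lambda(g)-\lambda(g)L^*\quad\text{agrees on $\ell_1(T)$ with}\quad\lambda(g)L-L\lambda(g).
\end{equation}
Thus $d(g)$ has norm at most $2$ on $\ell_\infty(T)$ and on $\ell_1(T)$, hence by interpolation on $\ell_2(T)$, and $d$ is a bounded derivation. On $\F_\infty\leqslant\Aut(T)$, it gives a classical non-unitarisable representation \cite{pisier,pytlik}.

\begin{thm}[Ferenczi--Rosendal]\label{structure}
Let $G$ be a bounded group with $\lambda_d[\Aut(T)]\leqslant G\leqslant\GL(\ell_2(T)\oplus\ell_2(T))$ under which the first summand is invariant. There exists a continuous homogeneous map $\psi\colon\ell_2(T)\to\ell_2(T)$ with the following properties.
\begin{itemize}
\item[(i)] Each $R\in G$ can be written as $\left(\begin{smallmatrix}u&u\psi-\psi v\\0&v\end{smallmatrix}\right)$ with $u,v\in\GL(\ell_2(T))$.
\item[(ii)] The maps $L^*+\psi\colon\ell_2(T)\to\ell_\infty(T)$ and $L-\psi\colon\ell_1(T)\to\ell_2(T)$ commute with every $\lambda(g)$.
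\end{itemize}
Moreover, $R\mapsto u$ and $R\mapsto v$ are $\sot$-isomorphisms of $G$ onto their images.
\end{thm}

The proof in \cite{FR} begins with G. Lancien's invariant locally uniformly rotund renorming \cite{lancien}, which is obtained by a transfinite slicing procedure. From this norm, the continuity of its nearest point map and a Bartle--Graves selector, one builds a continuous equivariant lifting $X/Y\to X$, and Theorem \ref{general} is then derived from the failure of this lifting to be additive. We know of no other proof. For later work on these representations, see \cite{survey,CF}.

Our proof of Theorem \ref{general} uses no renorming and no lifting. We look instead at the operators in the closed convex hull of $G$ that induce the identity on $X/Y$. They have a common fixed vector in every coset of $Y$. The space of all such vectors is $G$-invariant and cannot be a complement of $Y$, so it is the whole of $X$. The theorem follows by compactness. The only geometric input is the existence of one small slice in a convex set, which we prove. The map $\psi$ is then needed only on Hilbert space, where the parallelogram law provides it. Apart from Remark \ref{remark}, we assume nothing beyond a first course in functional analysis.

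Several of the ingredients are borrowed. Lemma \ref{slice} and its proof come from I. Namioka and E. Asplund \cite{NA}, and Lemma \ref{fixed} is a variant of their proof of the Ryll-Nardzewski theorem. The last assertion of Lemma \ref{orbit} is due to M. Megrelishvili \cite{megrelishvili}, and S. Dantas and M. Doucha \cite{DD} relate the extremality in that lemma to invariant strictly convex norms. Fixed vectors of a compact semigroup of limit operators are the tool with which K. de Leeuw and I. Glicksberg \cite{dLG} split off the continuous part of a representation. The definition of $\psi$ by vectors of least norm and the use of vertex stabilisers are from \cite{FR}.

The last section, which is not needed for Theorems \ref{general} and \ref{structure}, gives a brief proof of the commutant theorem of \cite{FR}. We do not treat the independent result of that paper on transitive norms.

\section{On bounded groups with an invariant subspace}

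Throughout this section, $X$ is a separable reflexive space, real or complex, and $G\leqslant\GL(X)$ is bounded. A \emph{slice} of a set is a non-empty intersection of that set with an open half-space.

\begin{lemma}\label{slice}
A non-empty weakly compact convex set $C\subseteq X$ has slices of arbitrarily small diameter.
\end{lemma}

\begin{proof}
Let $E$ be the weak closure of the set of extreme points of $C$. Given $\eps>0$, cover $E$ by countably many closed balls of diameter $\eps$. By Baire's theorem, there is a weakly open set $O$ such that $E\cap O$ is non-empty and of diameter at most $\eps$. Let $A$ and $B$ be the closed convex hulls of $E\cap O$ and $E\setminus O$. Then $\diam A\leqslant\eps$ and, by the Krein--Milman theorem, $C={\rm conv}(A\cup B)$. We may assume that $B\neq\emptyset$.

The set $O$ contains an extreme point of $C$, which by Milman's theorem is not in $B$. So some continuous real affine function $f$ has $\max_Bf=0$ and $\max_Cf=1$. If $c=(1-t)a+tb$, with $a\in A$, $b\in B$ and $0\leqslant t\leqslant1$, satisfies $f(c)>1-\eps$, then $t<\eps$. Hence the slice $C\cap\{f>1-\eps\}$ has diameter at most $\eps+2\eps\diam C$.
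\end{proof}

Let $K$ be the closed convex hull of $G$ in the weak operator topology $\wot$. As $X$ is reflexive, $K$ is $\wot$-compact. As multiplication is separately $\wot$-continuous, $K$ is a semigroup, and $RK=KR=K$ for $R\in G$. Note that $Kx$ is the closed convex hull of the orbit $Gx$.

\begin{lemma}\label{orbit}
Every $x\in X$ is an extreme point of $Kx$. Also, if a net in $G$ converges to $\Id$ in $\wot$, then it does so in $\sot$.
\end{lemma}

\begin{proof}
Any slice of $Kx$ contains a point $Rx$ with $R\in G$, and its image under $R\inv$ is a slice of $Kx$ containing $x$. Since $G$ is bounded, Lemma \ref{slice} shows that $x$ belongs to arbitrarily small slices of $Kx$. If $x=\frac{a+b}2$ with $a,b\in Kx$, then each of these slices contains $a$ or $b$, whence $a=b=x$. If $R_ix\to x$ weakly, with $R_i\in G$, then each of them eventually contains $R_ix$, whence $R_ix\to x$ in norm.
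\end{proof}

\begin{lemma}\label{fixed}
Let $N$ be a non-empty $\wot$-closed convex subsemigroup of $K$. For every $x\in X$, the set $Nx$ contains a vector fixed by $N$.
\end{lemma}

\begin{proof}
The set $Nx$ is weakly compact, convex and $N$-invariant. By Zorn's lemma, it has a minimal non-empty subset $D$ with these three properties. For any $a\in D$, minimality gives $D=Na\subseteq Ka$, so $a$ is an extreme point of $D$ by Lemma \ref{orbit}. A convex set all of whose points are extreme is a singleton.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Every $S\in K$ maps $Y$ into $Y$. Put $\rho(S)=\dot S$ in case (a) and $\rho(S)=S|_Y$ in case (b). The map $\rho$ is affine, multiplicative, and continuous both for $\wot$ and for $\sot$. So
$$
N=\{S\in K\mid\rho(S)=\Id\}
$$
is a $\wot$-closed convex semigroup normalised by $G$. We claim that $N=\{\Id\}$.

In case (a), let $F$ be the closed subspace of vectors fixed by $N$. It is $G$-invariant, because $G$ normalises $N$. Since $Nx\subseteq x+Y$ for all $x$, Lemma \ref{fixed} gives $F+Y=X$. Now $Y$ has no closed invariant complement, so the invariant subspace $F\cap Y$ is non-zero and therefore equal to $Y$. Thus $F=X$, as claimed.

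Case (b) is dual. By reflexivity, $W\mapsto W^\perp$ is an inclusion reversing bijection between the closed invariant subspaces of $G$ and those of $G^*=\{R^*\mid R\in G\}$, under which complementary pairs correspond. So $X^*$, $G^*$ and $Y^\perp$ satisfy the hypotheses of (a). If $S\in N$, then $S^*$ belongs to the $\wot$-closed convex hull of $G^*$ and $(S^*-\Id)[X^*]\subseteq Y^\perp$. By the claim in case (a), $S^*=\Id$.

Finally, suppose that $\rho(R_i)\to\rho(R)$ in $\sot$, where $R_i,R\in G$. All $\wot$-cluster points of the net $R\inv R_i$ lie in $N=\{\Id\}$. As $K$ is compact, $R\inv R_i\to\Id$ in $\wot$, and so $R_i\to R$ in $\sot$ by Lemma \ref{orbit}. Applied to constant nets, this shows that $\rho$ is injective on $G$. For arbitrary nets, it shows that the inverse is continuous.
\end{proof}

\begin{rem}\label{remark}
In Hilbert space, the only case needed for Theorem \ref{structure}, Lemma \ref{slice} is immediate. Indeed, let $r=\sup_{c\in C}\norm c$ and pick $a\in C$ with $\norm a^2>r^2-\eps$. Then every $c$ in the slice of $C$ defined by ${\rm Re}\langle c|a\rangle>r^2-\eps$ satisfies $\norm{c-a}^2<2\eps$.

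In the other direction, separability entered only through Lemma \ref{slice}. Every non-empty weakly compact convex subset of a Banach space has a strongly exposed point \cite{troyanski}, and hence small slices. So Theorem \ref{general} holds in all reflexive spaces.
\end{rem}

\section{Triangular groups on Hilbert space}

Let $\ku H$ be a separable Hilbert space and $G\leqslant\GL(\ku H\oplus\ku H)$ a bounded group leaving the first summand $Y$ invariant. We write the elements of $G$ as $R=\left(\begin{smallmatrix}u&w\\0&v\end{smallmatrix}\right)$. Since $R\inv$ has the same shape, $u$ and $v$ are invertible.

\begin{cor}\label{hilbert}
If $G$ contains $\lambda_d[\Gamma]$, where $\lambda$ is an irreducible unitary representation and $d$ a non-inner bounded derivation, then $R\mapsto u$ and $R\mapsto v$ are $\sot$-isomorphisms of $G$ onto their images.
\end{cor}

\begin{proof}
On $Y$ and on the quotient by $Y$, the representation $\lambda_d$ acts as $\lambda$, so neither has a non-trivial closed $G$-invariant subspace. A closed complement of $Y$ has the form $\{(-Az,z)\mid z\in\ku H\}$ with $A$ bounded, and its invariance under $\lambda_d$ would mean that $d(g)=\lambda(g)A-A\lambda(g)$ for all $g$. Thus both parts of Theorem \ref{general} apply.
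\end{proof}

The inequality in the next proof is the usual reason why a bounded group on Hilbert space preserves a uniformly convex norm (cf.\ Proposition 2.3 in \cite{BFGM}).

\begin{lemma}\label{psi}
There is a continuous homogeneous $\psi\colon\ku H\to\ku H$ such that $w=u\psi-\psi v$ for all $R\in G$.
\end{lemma}

\begin{proof}
Set $M=\sup_{R\in G}\norm R$ and $\triple x=\sup_{R\in G}\norm{Rx}$, an equivalent $G$-invariant norm. Apply the parallelogram law to $Rx$ and $Rx'$, use $\norm{R(x-x')}\geqslant\norm{x-x'}/M$, and take the supremum over $R$. This gives
$$
\frac{\norm{x-x'}^2}{4M^2}\leqslant\frac{\triple x^2+\triple{x'}^2}2-\triple{\tfrac{x+x'}2}^2.
$$
Consider the continuous seminorm $q(z)=\inf_y\triple{(y,z)}$ on $\ku H$. If $z_n\to z$ and $x_n\in\ku H\times\{z_n\}$ satisfy $\triple{x_n}\to q(z)$, then $(x_n)$ is Cauchy, since
$$
\frac{\norm{x_n-x_m}^2}{4M^2}\leqslant\frac{\triple{x_n}^2+\triple{x_m}^2}2-q\big(\tfrac{z_n+z_m}2\big)^2\longrightarrow0.
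$$
Taking $z_n=z$, we see that $\ku H\times\{z\}$ has a unique point $\phi(z)=(-\psi(z),z)$ of least $\triple\cdot$-norm. Taking $x_n=\phi(z_n)$, we see that $\phi$ is continuous. By uniqueness, $\phi$ is homogeneous. Also $R\phi(z)=\phi(vz)$, because $R$ maps $\ku H\times\{z\}$ onto $\ku H\times\{vz\}$ and preserves $\triple\cdot$. The first coordinate of this identity reads $-u\psi(z)+wz=-\psi(vz)$.
\end{proof}

\section{The derivation on the regular tree}

We now let $\lambda$ be the representation of $\Aut(T)$ on $\ell_2(T)$ and $d$ the derivation \eqref{d}.

\begin{lemma}\label{tree}
The representation $\lambda$ is irreducible and $d$ is not inner.
\end{lemma}

\begin{proof}
Suppose that a linear map $B\colon\ell_1(T)\to\ell_2(T)$ commutes with $\lambda$. The vector $B\1_t$ is fixed by the stabiliser of $t$, whose orbits in $T\setminus\{t\}$ are infinite. So $B\1_t=c\1_t$ for a scalar $c$, which by transitivity does not depend on $t$.

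In particular, the orthogonal projection onto a closed invariant subspace is scalar, so $\lambda$ is irreducible. Next, if $d(g)=\lambda(g)A-A\lambda(g)$ with $A$ bounded, then $B=L-A$ commutes with $\lambda$ by \eqref{d}. Hence $\langle A\1_s|\1_e\rangle=\langle L\1_s|\1_e\rangle=1$ for each of the infinitely many neighbours $s$ of $e$. This contradicts $A^*\1_e\in\ell_2(T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Lemma \ref{psi} provides $\psi$ satisfying (i). For $R=\lambda_d(g)$, it yields $d(g)=\lambda(g)\psi-\psi\lambda(g)$. Comparing this with the two expressions for $d(g)$ in \eqref{d}, we obtain
$$
\lambda(g)(L^*+\psi)=(L^*+\psi)\lambda(g)\ \text{ on }\ell_2(T),\qquad
\lambda(g)(L-\psi)=(L-\psi)\lambda(g)\ \text{ on }\ell_1(T),
$$
which is (ii). The last assertion follows from Lemma \ref{tree} and Corollary \ref{hilbert}.
\end{proof}

\section{The commutant of $\Aut(T)$}

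In \cite{FR}, the next theorem is deduced from a spectral gap for non-amenable groups and a duality argument. The familiar doubling trick from paradoxical decompositions gives it directly.

\begin{thm}[Ferenczi--Rosendal]
Let $1<p\leqslant\infty$. Every linear map $S\colon\ell_p(T)\to\C^T$ commuting with $\lambda$, continuous or not, is scalar. Consequently, a linear map $A\colon\ell_2(T)\to\C^T$ with $d(g)=A\lambda(g)-\lambda(g)A$ for all $g$ differs from $L^*$ by a scalar.
\end{thm}

\begin{proof}
Fix $t\in T$. The functional $f(x)=(Sx)(t)$ is invariant under the stabiliser of $t$. Identify $T\setminus\{t\}$ with $\N\times T'$, the sets $\{n\}\times T'$ being the branches at $t$, in such a way that every permutation of $\N$ acts as an automorphism fixing $t$. For $i=0,1$, let $V_i$ be the isometric embedding of $E=\ell_p(\N\times T')$ into itself induced by $n\mapsto2n+i$.

The restriction of $n\mapsto2n+i$ to the even numbers extends to a permutation of $\N$, and so does its restriction to the odd numbers. Splitting $x\in E$ accordingly, we find that $f(V_ix)=f(x)$. So $f$ vanishes on the range of $\Id-Q$, where $Q=\frac12(V_0+V_1)$. But $V_0x$ and $V_1x$ have disjoint supports, so $\norm Q=2^{1/p-1}<1$ and this range is all of $E$. Hence $(Sx)(t)=c\,x(t)$ for all $x\in\ell_p(T)$, where $c=(S\1_t)(t)$ is independent of $t$ by transitivity. For the second statement, take $S=A-L^*$.
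\end{proof}

\end{document}
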